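\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathcal{N}}
\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\I{\mathcal{I}}
\def\ez{\epsilon}

\begin{document}

\title{Global solutions of $2$-$D$ cubic Dirac equations with non-localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We study the massless cubic Dirac equation in two space dimensions with data in unweighted Sobolev spaces. For every cubic nonlinearity satisfying the null condition, in particular for $(\psi^*H\psi)\psi$ with an arbitrary matrix $H$, small data in $H^s$, $s>3/4$, give global solutions which scatter. The null condition is necessary for small solutions to stay close to free ones. The exponent $3/4$ is optimal for smooth dependence on the data, unless the matrix $H$ is that of the Soler model. Global existence also follows for cubic wave systems with the null condition.

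\bigskip
\noindent{\bf Keywords}\ \ cubic Dirac equation $\cdot$ non-localized data $\cdot$ null condition $\cdot$ scattering $\cdot$ bilinear estimates

\bigskip
\noindent{\bf Mathematics Subject Classifications (2020)}\ \ 35Q41 $\cdot$ 35L71 $\cdot$ 35P25

\section{Introduction}

Consider the following Cauchy problem on $\R^{1+2}$:
\begin{equation}\label{eq}
i\gamma^\mu\partial_\mu\psi=F(\psi),\qquad \psi(0,x)=\psi_0(x).
\end{equation}
The $2\times2$ matrices $\gamma^\mu$ obey $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=-2g^{\mu\nu}I$ with $g=\mathrm{diag}(-1,1,1)$. The matrix $\gamma^0$ is Hermitian, and $\gamma^1,\gamma^2$ are anti-Hermitian. We allow systems, so $\psi$ takes values in $(\C^2)^n$, and $F$ is a homogeneous cubic polynomial in the real and imaginary parts of $\psi$. For $\omega\in\mathbb S^1$ put $[z]_-=(I-\omega_a\gamma^0\gamma^a)z$, acting on each of the $n$ spinors. We say that $F$ satisfies the \emph{null condition} if, for every $\omega$,
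\begin{equation}\label{nc}
[z]_-=0\quad\Longrightarrow\quad[F(z)]_-=0 .
\end{equation}
The main example is
\begin{equation}\label{FH}
F(\psi)=(\psi^*H\psi)\psi,\qquad H\in\C^{2\times2}\ \text{arbitrary}.
\end{equation}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The free propagator is $S(t)=e^{-t\gamma^0\gamma^a\partial_a}$.

The choice $H=\gamma^0$ gives the Soler model \cite{So}, which together with the Thirring model \cite{Th} is the standard description of self-interacting fermions. For these Lorentz covariant models no localization of the data is needed. After the local result of Pecher \cite{P}, global existence for small data of the critical regularity $1/2$ was obtained by Bournaveas and Candy \cite{BC} without mass and by Bejenaru and Herr \cite{BH} with mass. Candy and Herr \cite{CH2} made the theory uniform in the mass, and Candy, Herr and Nakanishi \cite{CHN} recently constructed large solutions near the non-relativistic limit. These works rely on the presence of \emph{two} null forms in the quartic expression $\psi^*\gamma^0F(\psi)$.

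For general $H$ there is only one null form, and the known global results use the vector field method. Dong and Li \cite{DL} applied this method to the Soler model with compactly supported data. Zhang \cite{Z} removed both the compact support and the restriction on $H$. She or he proved global existence and sharp decay for \eqref{FH} when $\langle x\rangle^{k+1}\nabla^k\psi_0$ is small in $L^1\cap L^2$ for $k\le3$, and scattering when $H=\gamma^0$. As far as we know, no global result without spatial weights was available for $H\notin\C\gamma^0$.

Here we remove the weights altogether, lower the regularity to its optimal value, and determine all cubic nonlinearities for which small solutions stay close to free ones. For the analogous question of non-localized data in other dispersive equations, see \cite{IT,IPT}.

\medskip
\noindent{\bf Major difficulties and key ideas.} For localized data, $\int\|\psi\|_{L^\infty}^2dt$ diverges only logarithmically. Without weights it diverges like a power: a unit $L^2$ wave packet of size $1\times\theta^{-1}$ keeps the amplitude $\theta^{1/2}$ for the time $\theta^{-2}$. One null form gains exactly one factor $\theta$. The problem is therefore critical at every angular scale, however smooth the data are. Our proof has three ingredients.

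$i)$ Under \eqref{nc}, the nonlinearity paired with a test function is a sum of terms $(u_1\wedge u_2)\,u_3u_4$, and one slot of the null form $u_1\wedge u_2$ can be chosen freely. We estimate the plain product and the null form in a pair of dual spaces $\X,\X'$, which carry the weights $\pm1/4$ in the distance to the light cone. For free waves such estimates belong to the family studied in \cite{FK}. The use of duality to expose null forms goes back to \cite{DFS}.

$ii)$ We iterate in the atomic space $U^2$ of \cite{KoT,HHK}, so one factor lies only in the larger space $V^2$. At a single angular scale this is handled by the atomic bilinear restriction estimate of Candy and Herr \cite{C,CH1}. To sum over the scales we split the data by the level sets of their angular density, in the spirit of \cite{MVV}.

$iii)$ The $U^2$ norm does not control one interaction, in which a forced low frequency wave travels along with a high frequency wave. We treat it by an exact normal form identity (compare \cite{Sh}), which brings in the equation for the low frequency wave and hence the null condition a second time. The resulting term is bounded by the flux of $[\psi]_-$ through null planes. This flux is the translation invariant counterpart of the ghost weight term in \cite{Z}, and we combine it with plane wave expansions as in Tataru's null frame method \cite{Ta}.

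\medskip
Let $B$ be the Besov space $B^{3/4}_{2,1}(\R^2)$. It contains $H^s$ for every $s>3/4$. Our main result is the following.

\begin{thm}\label{thm1}
Let $F$ satisfy \eqref{nc}, and let $X=B$ or $X=H^s(\R^2)$ with $s>3/4$. There is $\ez_0>0$ such that, for all $\psi_0\in X$ with $\|\psi_0\|_B\le\ez_0$, problem \eqref{eq} has a unique global solution $\psi\in C(\R;X)\cap L^4_tL^\infty_x$. It satisfies
\begin{equation}\label{main}
\|\psi\|_{L^4_tL^\infty_x}\lesssim\|\psi_0\|_B,\qquad
\sup_{t\in\R}\|\psi(t)-S(t)\psi_0\|_X\lesssim\|\psi_0\|_B^2\|\psi_0\|_X .
\end{equation}
Near $0\in X$ the map $\psi_0\mapsto\psi\in L^\infty(\R;X)$ is real analytic.
\end{thm}

\begin{rem}
By scaling, all data in $H^1$ for which the product $\|\psi_0\|_{L^2}\|\nabla\psi_0\|_{L^2}$ is small give global solutions. We make no claim of pointwise decay, since no uniform rate can hold for translation invariant classes of data.
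\end{rem}

\begin{thm}\label{thm2}
For each solution in Theorem \ref{thm1} there are $\psi^\pm\in X$ such that $\|\psi(t)-S(t)\psi^\pm\|_X\to0$ as $t\to\pm\infty$.
\end{thm}

The next result shows in what sense the hypotheses are sharp.

\begin{thm}\label{thm3}
$i)$ Suppose that \eqref{nc} fails, and let $s\ge0$. There are $c>0$ and Schwartz data of arbitrarily small nonzero $H^s$ norm whose solutions satisfy $\|\psi(T)-S(T)\psi_0\|_{L^2}\ge c\|\psi_0\|_{H^s}$ at some time $T$ in their lifespan.

$ii)$ Let $F$ be given by \eqref{FH} with $H\notin\C\gamma^0$, and let $s<3/4$. For no $T>0$ does the flow on Schwartz data extend to a map $H^s\to C([0,T];H^s)$ that is $C^3$ near the origin.
\end{thm}

Theorem \ref{thm1} also gives an unweighted version of the classical existence theorem for cubic wave systems in the plane, for which see \cite{G,Ka}.

\begin{cor}\label{cor}
Let $\mathcal C$ be a cubic form with values in $\R^n$ such that $\mathcal C(\zeta\otimes a)=0$ for all $a\in\R^n$ and all null covectors $\zeta\in\R^{1+2}$. If $s>3/4$ and $(\nabla u_0,u_1)$ is small in $H^s(\R^2)$, then $\partial_t^2u-\Delta u=\mathcal C(\partial u)$ has a global solution with data $(u_0,u_1)$, and $\partial u$ is bounded in $H^s$.
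\end{cor}

\section{Preliminaries}

\subsection{Notation}

The parameters $\lambda,\mu,\nu,\delta,\eta$ are dyadic, and $P_\lambda$ is a smooth Littlewood--Paley projection. A function has \emph{frequency} $\lambda$ if its spatial Fourier support lies in $\{\lambda/2\le|\xi|\le2\lambda\}$. We write $\|\cdot\|$ for the norm of $L^2_x$ and $\|\cdot\|_2$ for that of $L^2_{t,x}$. The letter $c_0$ denotes a small fixed constant.

After a unitary change of basis we have
\[
A^1:=\gamma^0\gamma^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
A^2:=\gamma^0\gamma^2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\pm i\gamma^0=J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Let $A(\xi)=\xi_aA^a$ and $z\wedge z'=z\cdot Jz'$. All products are bilinear, without complex conjugation. Then
\begin{equation}\label{cliff}
A(\xi)A(\xi')=\xi\cdot\xi'+(\xi\wedge\xi')J .
\end{equation}
Multiplying \eqref{eq} by $-i\gamma^0$ and separating real and imaginary parts, we get
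\begin{equation}\label{real}
L\psi:=\partial_t\psi+A^a\partial_a\psi=\N(\psi,\psi,\psi).
\end{equation}
Here $\psi$ is a list of $\R^2$-valued functions and $\N$ is symmetric and trilinear. We prove the theorems for such real systems, and extend $\N$ complex linearly.

For $\omega=(\cos\beta,\sin\beta)$ put $e(\omega)=(\cos\frac\beta2,\sin\frac\beta2)$. Then $A(\omega)e(\omega)=e(\omega)$ and $|e(\omega)\wedge e(\omega')|=|\omega-\omega'|/2$. Writing $\xi=\rho\omega$ with $\rho\in\R$, we obtain the plane wave expansion
\begin{equation}\label{pw}
S(t)f=\int_{\mathbb S^1}f_\omega(\omega\cdot x-t)\,e(\omega)\,d\omega,\qquad
f_\omega(a)=\frac1{4\pi^2}\int_\R e^{ia\rho}\,e(\omega)\cdot\hat f(\rho\omega)\,|\rho|\,d\rho .
\end{equation}
We call $\omega$ the \emph{velocity}; the time frequency is $\tau=-\rho$. Scalar half waves $e^{\pm it|\nabla|}f$ have the same expansion, without $e(\omega)$ and with $\rho$ of one sign. For an arc $\kappa$, the function $f_\kappa$ is obtained by restricting \eqref{pw} to $\omega\in\kappa$. If $f$ has frequency $\lambda$, its angular density $m_f(\omega)=\lambda^{-1/2}\|f_\omega\|_{L^2(\R)}$ satisfies
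\begin{equation}\label{dens}
\|m_f\|_{L^2(\mathbb S^1)}\sim\|f\|,\qquad\|f_\kappa\|_{L^\infty}\lesssim\lambda\|m_f\|_{L^1(\kappa)} .
\end{equation}

Given a symbol $k(\rho_1,\omega_1,\rho_2,\omega_2)$, let $\T_k(f,g)$ be the function obtained by putting $k$ in place of $e(\omega_1)\otimes e(\omega_2)$ in the expansion of $f\otimes g$. We write $\xi_j=\rho_j\omega_j$ and $\xi=\xi_1+\xi_2$. The null planes are $\Sigma_{\omega,a}=\{\omega\cdot x-t=a\}$, with coordinates $t$ and $y=\omega\wedge x$.

\subsection{Function spaces and estimates for free waves}

A $U^p$ \emph{atom} is a function $u=\sum_I1_I(t)S(t)f_I$, where the intervals $I=[t_j,t_{j+1})$ form a finite partition of $\R$ and $\sum\|f_I\|^p\le1$. Let $U^p$ be the associated atomic space. Let $V^2$ consist of the right continuous $v$ such that $S(-t)v(t)$ has finite $2$-variation in $L^2_x$, normed by this variation plus $\|v\|_{L^\infty_tL^2_x}$. Set $\I F(t)=\int_0^tS(t-t')F(t')dt'$. We use the following facts from \cite[Section 2]{HHK}.
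\begin{itemize}
\item[(U1)] $U^1\subset U^2\subset V^2\subset U^p\subset L^\infty_tL^2_x$ for $2<p<\infty$. An $L^p_t$ estimate for free waves extends to $U^p$, by summing over the intervals of an atom.
\item[(U2)] If a linear map into a Banach space has norms at most $C_2$ on $U^2$ and $C_p$ on $U^p$, $p>2$, then its norm on $V^2$ is $\lesssim_\ez C_2^{1-\ez}C_p^\ez$ for $0<\ez<1$.
\item[(U3)] If $F\in L^1_tL^2_x$ is supported in $[-T,T]$, then $\|\I F\|_{U^2}\lesssim\sup|\iint F\cdot w|$, taken over $\|w\|_{V^2}\le1$. Using $\|w\|_{U^1}\le1$ instead bounds $\|\I F\|_{L^\infty_tL^2_x}$.
\end{itemize}
Let $Q_{<d}$ smoothly restrict the time frequency of $S(-t)v(t)$ to $[-d,d]$, and let $Q_{\ge d}=1-Q_{<d}$. These operators are bounded on $U^p$ and $V^2$. Since $\|h(\cdot+t')-h\|_{L^p_t}$ is at most $|t'|^{1/p}$ times the $p$-variation of $h$, we have
\begin{equation}\label{mod}
d^{1/2}\|Q_{\ge d}v\|_2+d^{-1/2}\|LQ_{<d}v\|_2\lesssim\|v\|_{V^2},\qquad
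\|Q_{\ge d}v\|_{L^p_tL^2_x}\lesssim d^{-1/p}\|v\|_{U^1}\quad(p\ge1).
\end{equation}

Tile frequency space by squares $q$ of side $\ell$, with sharp projections $P_q$, and put $\|f\|_{\infty,\ell}=(\sum_q\|P_qf\|_{L^\infty}^2)^{1/2}$. Suppose that $f,g$ have frequencies $\lambda_1,\lambda_2$ and that $\ell=\min(\lambda_1,\lambda_2,\nu)$. Then
\begin{equation}\label{cube}
\|P_\nu(fg)\|\lesssim\|f\|_{\infty,\ell}\|g\| .
\end{equation}
This is clear if $\ell=\lambda_1$. It follows from orthogonality if $\ell=\lambda_2$, and from Cauchy--Schwarz over opposite squares if $\ell=\nu$.

Next, fix an integrable $\chi\ge0$ with compactly supported Fourier transform that dominates the absolute value of the kernel of $P_1$. Put $\chi_\lambda=\lambda^2\chi(\lambda\,\cdot)$. Only nearby squares contribute to $\chi_\lambda*|f|^2$, so Cauchy--Schwarz gives
\begin{equation}\label{ptw}
|P_\lambda(f_1f_2g)|\lesssim\|f_1\|_{L^\infty}\|f_2\|_{\infty,\lambda}\,(\chi_\lambda*|g|^2)^{1/2}.
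\end{equation}

\begin{lem}\label{lin}
Let $u$ have frequency $\lambda$.
\begin{itemize}
\item[$i)$] $\|u\wedge e(\omega)\|_{L^2(\Sigma_{\omega,a})}\lesssim\|u\|_{U^2}$. The same bound holds for the scalar function obtained by replacing $e(\omega')$, in the expansion of $u$, with any $k(\rho',\omega')$ such that $|k|\le|\omega'-\omega|$.
\item[$ii)$] $\big\|\|u(t)\|_{\infty,\ell}\big\|_{L^4_t}\lesssim\ell^{1/2}\lambda^{1/4}\|u\|_{V^2}$. In particular, $\|u\|_{L^4_tL^\infty_x}\lesssim\lambda^{3/4}\|u\|_{V^2}$.
\end{itemize}
\end{lem}

\begin{proof}
By (U1) we may take $u$ free. The flux density of the conserved charge through $\Sigma_{\omega,a}$ is $\bar u\cdot(1-A(\omega))u=2|u\wedge e(\omega)|^2$. This gives the first bound in $i)$. For the second, apply the first after the bounded multiplier $k/(e(\omega')\wedge e(\omega))$.

Part $ii)$ is an improved Strichartz estimate of the type introduced in \cite{KT}. It suffices to treat one square with $\ell\ll\lambda$. Van der Corput's lemma in the tangential variable bounds the kernel of $e^{\pm it|\nabla|}$, smoothly localized to the square, by $\ell(\lambda/|t|)^{1/2}$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality finish the proof.
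\end{proof}

\begin{lem}\label{bil}
Let $u,f$ have frequency $\lambda_1$, let $v,g$ have frequency $\lambda_2$, and put $\ell=\min(\lambda_1,\lambda_2,\nu)$. The conditions below are imposed on the support of $k$.
\begin{itemize}
\item[$i)$] If $|k|\le1$ and $|\omega_1-\omega_2|\ge\theta$, then $\|P_\nu\T_k(u,v)\|_2\lesssim(\ell/\theta)^{1/2}\|u\|_{U^2}\|v\|_{U^2}$.
\item[$ii)$] If $|k|\le|\omega_1-\omega_2|$, then $\|\T_k(S(t)f,v)\|_2\lesssim\lambda_1^{1/2}\|m_f\|_{L^1}\|v\|_{U^2}$.
\item[$iii)$] If $|k|\le|\omega_1-\omega_2|$, $|\xi_1\wedge\omega_2|\lesssim\eta$ and $\lambda_1\ll\lambda_2$, then $\|\T_k(u,v)\|_2\lesssim\eta^{1/2}\|u\|_{U^2}\|v\|_{U^2}$.
\item[$iv)$] If $|k|\le1$ and $|\omega_1-\omega_2|\lesssim\theta$, then $\|P_\nu\T_k(f,g)\|\lesssim(\ell\,\theta\min(\lambda_1,\lambda_2))^{1/2}\|f\|\|g\|$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $u=S(t)f$ and $v=S(t)g$. By Plancherel's theorem we may replace $k$ and the Fourier coefficients by nonnegative majorants.

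$i)$ We may assume that $\xi_1$ or $\xi_2$ lies in a ball of radius $O(\ell)$. When $\ell=\nu$, this is achieved by splitting into opposite squares and summing by Cauchy--Schwarz. For fixed $(\tau,\xi)$, the set $\{\xi_1:\rho_1+\rho_2=-\tau\}$ is a conic, and its relevant part has length $O(\ell)$. The gradient of $\rho_1+\rho_2$ in $\xi_1$ is $\omega_1-\omega_2$. Hence the measure in the convolution has mass $O(\ell/\theta)$, and Cauchy--Schwarz applies.

$ii)$ Take $k=|\omega_1-\omega_2|$ and expand $u$ by \eqref{pw}. By Lemma \ref{lin} $i)$, the plane wave with velocity $\omega$ contributes $O(\|f_\omega\|_{L^2}\|g\|)$. Integrate in $\omega$.

$iii)$ Take $k=|\omega_1-\omega_2|1_{\{|\xi_1\wedge\omega_2|\lesssim\eta\}}$ and expand $v$. Then $\T_k(u,v)=\int G^\omega d\omega$, with $\|G^\omega\|_2\lesssim\|f\|\|g_\omega\|_{L^2}$ and with $\widehat{G^\omega}$ supported in $\{|\xi|\sim\lambda_2,\ |\xi\wedge\omega|\lesssim\eta\}$. For such a family, Cauchy--Schwarz at each fixed $\xi$ gives
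\begin{equation}\label{orth}
\Big\|\int G^\omega d\omega\Big\|^2\lesssim\frac\eta{\lambda_2}\int\|G^\omega\|^2d\omega .
\end{equation}
Now use \eqref{dens}.

$iv)$ Suppose $\lambda_1\le\lambda_2$. For fixed $\xi_2$, the admissible $\xi_1$ fill a set of area $O(\ell\theta\lambda_1)$. Apply Cauchy--Schwarz to the dual trilinear form.
\end{proof}

We also need the following special case of the atomic bilinear restriction theorem of Candy \cite{C} and Candy--Herr \cite{CH1}, which extends Wolff's theorem \cite{W}. The spaces $U^p$ are here adapted to either of the groups $e^{\pm it|\nabla|}$.

\begin{lem}(See \cite{C,CH1}.)\label{CH}
There are $p>2$ and $C>0$ with the following property. Let the scalar functions $u,v$ have frequencies $\mu\le\lambda$. Let their velocities lie in two arcs of length $O(\theta)$ at distance $\sim\theta$ from each other, where $0<\theta\le1$. Then
\[
\|uv\|_2\lesssim(\mu/\theta)^{1/2}\|u\|_{U^2}\|v\|_{U^p},\qquad
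\|uv\|_2\lesssim(\mu/\theta)^{1/2}(\lambda/\mu)^C\|u\|_{U^p}\|v\|_{U^p}.
\]
\end{lem}

\subsection{Reformulation of the nonlinearity}

In terms of \eqref{real}, condition \eqref{nc} says that $\N(z,z,z)\cdot z'=0$ whenever all spinors in the lists $z,z'$ are multiples of one vector $e\in\R^2$.

\begin{lem}\label{alg}
Assume \eqref{nc} and fix $k\in\{1,2,3,4\}$. Then $\N(z_1,z_2,z_3)\cdot z_4$ is a finite sum of terms $(z_k\wedge z_j)\,b(z_l,z_m)$. Here $\{j,k,l,m\}=\{1,2,3,4\}$, the form $b$ is bilinear, and in each term $z_i$ stands for one spinor of the list $z_i$.
\end{lem}

\begin{proof}
Select one spinor in each slot. By polarization, the resulting quadrilinear form $\Lambda$ on $\R^2$ vanishes at every $(e,e,e,e)$. Its symmetrization is therefore zero, so $\Lambda$ is the average of $\Lambda-\Lambda\circ\pi$ over all permutations $\pi$. Write $\pi$ as a product of transpositions $(k\,j)$ and telescope. This expresses $\Lambda$ as a sum of forms antisymmetric in the slots $k,j$. On $\R^2$ such a form is $z_k\wedge z_j$ times a bilinear form in the other two slots.
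\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Estimates at one angular scale}

Let $W=|\xi|\,\big||\tau|-|\xi|\big|$. For a scalar function $M$ we define, using the space-time Fourier transform off the light cone,
\[
\|M\|_{\X}=\|W^{1/4}\widehat M\|_{L^2},\qquad\|M\|_{\X'}=\|W^{-1/4}\widehat M\|_{L^2}.
\]
We will use $|\iint MM'|\lesssim\|M\|_\X\|M'\|_{\X'}$ when one factor is in $L^4_tL^2_x$ and the other is in $L^{4/3}_tL^2_x$. The cone itself does not contribute, because the part of an $L^4_tL^2_x$ function within distance $\delta$ of the cone tends to $0$ in $L^4_tL^2_x$ as $\delta\to0$.

Let $\Pi_\delta$ be the projection to $\delta\le||\tau|-|\xi||<2\delta$. The Sobolev and Bernstein inequalities in $t$, applied after conjugation by $e^{\pm it|\nabla|}$, give
\begin{equation}\label{sob}
\|P_\nu M\|_{\X'}\lesssim\nu^{-1/4}\|P_\nu M\|_{L^{4/3}_tL^2_x},\qquad\|\Pi_\delta M\|_2\lesssim\delta^{1/2}\|M\|_{L^1_tL^2_x}.
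\end{equation}
A \emph{$\delta$-test function} is an $M$ with $\|M\|_2=1$ and Fourier support in $|\tau\pm|\xi||\lesssim\delta$, for one choice of sign. It can be written $M=\int e^{it\sigma}M_\sigma d\sigma$, where the $M_\sigma$ are free half waves and $\int\|M_\sigma(0)\|d\sigma\lesssim\delta^{1/2}$. So Lemma \ref{bil} $i)$, $iii)$ apply to $M$, with $\delta^{1/2}$ in place of the $U^2$ norm. Also $\|M\|_{L^\infty_tL^2_x}\lesssim\delta^{1/2}$.

We make a Whitney decomposition in the velocities. For dyadic $\theta\le2^{-5}$, take all pairs $(\kappa,\kappa')$ of non-adjacent dyadic arcs of length $2\pi\theta$ whose parents are adjacent. The rest of $\mathbb S^1\times\mathbb S^1$ is, up to a null set, a finite union of products of separated arcs, to which we assign $\theta=1$. Set
\[
(u\otimes v)_\theta=\sum u_\kappa\otimes v_{\kappa'},\qquad(u\wedge v)_\theta=\sum u_\kappa\wedge v_{\kappa'} .
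\]
Let $B_\theta(u,v)$ denote either a component of $(u\otimes v)_\theta$ or $\theta^{-1}(u\wedge v)_\theta$. In both cases $B_\theta=\T_k$, with $|k|\lesssim1$ and $|\omega_1-\omega_2|\sim\theta$ on the support of $k$.

When $u,v$ have frequencies $\lambda_1,\lambda_2$ and the output has frequency $\nu$, we put
\[
\ell=\min(\lambda_1,\lambda_2,\nu),\qquad\Gamma=\lambda_1/\ell,\qquad\delta_\theta=\lambda_1\lambda_2\theta^2/\nu .
\]
For $\tau=-\rho_1-\rho_2$ we have $|\tau^2-|\xi|^2|=|\rho_1\rho_2||\omega_1-\omega_2|^2$. If $\theta<1$, then also $|\tau|\lesssim|\xi|$. Thus, on the support of $B_\theta$,
\begin{equation}\label{res}
\big||\tau|-|\xi|\big|\sim\delta_\theta\quad(\theta<1),\qquad
\min(\lambda_1,\lambda_2)\lesssim\big||\tau|-|\xi|\big|\lesssim\delta_1\quad(\theta=1).
\end{equation}

To sum over $\theta$ we refine the atoms. For dyadic $\alpha\le1$ let
\[
\|f\|_{Y_\alpha}=\alpha^{-1/2}\|m_f\|_{L^1}+\alpha^{1/2}\|m_f\|_{L^\infty}\gtrsim\|f\|,\qquad[\theta,\alpha]=\min(\theta/\alpha,\alpha/\theta).
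\]
An \emph{$\alpha$-atom} is a step function as above, of one frequency, with $\sum\|f_I\|_{Y_\alpha}^2\le1$. For such $u$, the norms of $Q_{\ge d}u$ in $L^2_tY_\alpha$ and of $Q_{<d}u$ in $L^\infty_tY_\alpha$ are $O(d^{-1/2})$ and $O(1)$, as in \eqref{mod}.

Split $\mathbb S^1$ into sets of measure $\sim\alpha$ according to the decreasing rearrangement $m_f^*$. This gives $f=\sum f^\alpha$ with $\sum\|f^\alpha\|_{Y_\alpha}^2\lesssim\sum\alpha\,m_f^*(\alpha)^2\lesssim\|f\|^2$. Hence every $U^2$ atom of one frequency is a sum $\sum a_\alpha u^\alpha$ of $\alpha$-atoms with $\sum a_\alpha^2\lesssim1$. Schur's test now yields the following rule.
\begin{itemize}
\item[(S)] Let $\vartheta=\vartheta(\delta)$ be a fixed multiple of $\delta^{1/2}$, and let $c>0$. If linear maps $\mathcal A_\delta$ satisfy $\|\mathcal A_\delta u\|_2\le[\vartheta,\alpha]^c$ on all $\alpha$-atoms, then $\sum_\delta\|\mathcal A_\delta u\|_2^2\lesssim\|u\|_{U^2}^2$.
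\end{itemize}

\begin{lem}\label{one}
For every $\ez>0$ there is $c>0$ such that, for $\alpha$-atoms $u$,
\begin{align}
\|P_\nu B_\theta(u,v)\|_2&\lesssim(\ell/\theta)^{1/2}\,\Gamma^\ez\,[\theta,\alpha]^c\,\|v\|_{V^2},\label{A}\\
\|P_\nu B_\theta(f,g)\|&\lesssim(\ell\,\theta\min(\lambda_1,\lambda_2))^{1/2}\,\Gamma^\ez\,[\theta,\alpha]^c\,\|f\|_{Y_\alpha}\|g\| .\label{A0}
\end{align}
\end{lem}

\begin{proof}
We may take $u=S(t)f$ with $\|f\|_{Y_\alpha}=1$. By Lemma \ref{bil} $i)$ and $ii)$, the map $v\mapsto P_\nu B_\theta(u,v)$ has norm on $U^2$
\[
C_2\lesssim(\ell/\theta)^{1/2}\min(1,\Gamma\alpha/\theta)^{1/2}.
\]
The product of the pieces $\kappa,\kappa'$ has spatial frequency within $O(\theta\max(\lambda_1,\lambda_2))$ of the line through the centre of $\kappa$. On $|\xi|\sim\nu$ these sets overlap $O(\Gamma)$ times. Hence, at each time,
\begin{equation}\label{ovl}
\|P_\nu B_\theta(u,v)\|^2\lesssim\Gamma\sum\|B_\theta(u_\kappa,v_{\kappa'})\|^2 .
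\end{equation}
Each term is a sum of $O(1)$ products of scalar waves obtained from $u_\kappa,v_{\kappa'}$ by bounded multipliers. For the wedge product, this is seen in the basis $e(\omega),Je(\omega)$ with $\omega\in\kappa$.

If $v$ is a $U^p$ atom, then $\sum_{\kappa'}\|v_{\kappa'}\|_{U^p}^p\lesssim1$. Moreover $\sum\|f_\kappa\|^2\lesssim1$ and $\|f_\kappa\|\lesssim(\theta/\alpha)^{1/2}$. Let $1/q=1/2-1/p$, so that $q>2$. Lemma \ref{CH} and H\"older's inequality bound the norm of our map on $U^p$ by
\[
C_p\lesssim(\ell/\theta)^{1/2}\Gamma^{C'}\Big(\sum\|f_\kappa\|^q\Big)^{1/q}\lesssim(\ell/\theta)^{1/2}\Gamma^{C'}\min(1,\theta/\alpha)^{1/p}.
\]
Now $C_2\lesssim(\ell/\theta)^{1/2}(\Gamma\min(1,\alpha/\theta))^{\ez'}$ for every $\ez'\le1/2$. So \eqref{A} follows from (U2) with a small exponent.

By \eqref{dens}, $\|f_\kappa\|_{L^\infty}\lesssim\lambda_1\theta^{1/2}[\theta,\alpha]^{1/2}$. With \eqref{ovl}, this gives \eqref{A0} with $\Gamma^{C'}[\theta,\alpha]^{1/2}$ in place of $\Gamma^\ez[\theta,\alpha]^c$. Take a weighted geometric mean with Lemma \ref{bil} $iv)$.
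\end{proof}

\subsection{Product and null form estimates}

\begin{prop}\label{prod}
If $u,v$ have frequencies $\lambda_1,\lambda_2$, then $\|u\otimes v\|_\X\lesssim\lambda_1^{3/4}\lambda_2^{1/4}\|u\|_{U^2}\|v\|_{V^2}$.
\end{prop}

\begin{proof}
Let $u$ be an $\alpha$-atom and $\|v\|_{V^2}=1$. Fix $\nu$ and $\delta$, and define $\vartheta$ by $\lambda_1\lambda_2\vartheta^2/\nu=c_0\delta$. We claim that
\begin{equation}\label{prod1}
(\nu\delta)^{1/4}\|\Pi_\delta P_\nu(u\otimes v)_\theta\|_2\lesssim(\lambda_1\lambda_2)^{1/4}\ell^{1/2}\Gamma^{1/4}\,[\theta,\vartheta]^{1/2}[\theta,\alpha]^c .
\end{equation}
For $\theta\ge\vartheta$ this is \eqref{A}. For $\theta<\vartheta$, the pair $Q_{<c_0\delta}u$, $Q_{<c_0\delta}v$ does not contribute, by \eqref{res}. In the remaining terms one factor has $L^2_t$ norm $O(\delta^{-1/2})$ and the other is bounded in time. We apply \eqref{A0} and use
\[
(\nu\delta)^{1/4}\delta^{-1/2}\sim\nu^{1/2}(\lambda_1\lambda_2)^{-1/4}\vartheta^{-1/2},\qquad\nu\min(\lambda_1,\lambda_2)\lesssim\lambda_1\lambda_2 .
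\]
This proves \eqref{prod1}.

Summing over $\theta$ replaces the last two factors in \eqref{prod1} by a positive power of $[\vartheta,\alpha]$. Rule (S) then handles the sum over $\delta$. Finally $\sum_\nu\ell^{1/2}\Gamma^{1/4}\lesssim\lambda_1^{1/2}$, because $\nu\sim\max(\lambda_1,\lambda_2)$ unless $\nu\ll\lambda_1\sim\lambda_2$.
\end{proof}

\begin{prop}\label{null1}
Let $u,w$ have frequencies $\lambda_1\gtrsim\lambda_2$, and let $\ez>0$. Then
\[
\|u\wedge w\|_{\X'}\lesssim(\lambda_1/\lambda_2)^\ez\|u\|_{U^2}\|w\|_{V^2},\qquad
\|u\wedge w\|_{\X'}\lesssim(\lambda_2/\lambda_1)^{1/4-\ez}\|u\|_{U^2}\|w\|_{U^1}.
\]
\end{prop}

\begin{proof}
Normalize the norms on the right to be $1$. Put $G=\lambda_1/\lambda_2$ for the first estimate and $G=1$ for the second. In the second we may assume $\lambda_2\ll\lambda_1$. Since $\nu\lambda_2\sim\ell\lambda_1$, both $(\lambda_1\lambda_2)^{-1/4}\ell^{1/2}$ and $(\nu\lambda_2)^{-1/4}\ell^{1/2}$ are $O(\Gamma^{-1/4})$. We show that, for small $\ez$,
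\begin{equation}\label{n1}
\|P_\nu(u\wedge w)\|_{\X'}\lesssim\Gamma^{-1/4+3\ez}G^{1/4}.
\end{equation}
The proposition follows on summing over $\nu$.

\medskip
\noindent{\bf Step 1.} The part $\theta=1$. Let $d=c_0\lambda_2$. By \eqref{res}, the contribution of $Q_{<d}u$ and $Q_{<d}w$ is supported where $W\gtrsim\nu\lambda_2$. By \eqref{A}, summed over $\alpha$, it is $O(\Gamma^{-1/4+\ez})$.

For the other terms we use \eqref{sob}, \eqref{cube}, \eqref{mod} and Lemma \ref{lin} $ii)$. They give
\[
\nu^{-1/4}\lambda_2^{-1/2}\ell^{1/2}\lambda_2^{1/4}\quad\text{for }(Q_{\ge d}u,\,w),\qquad
\nu^{-1/4}\lambda_2^{-1/2}\ell^{1/2}\lambda_1^{1/4}\quad\text{for }(Q_{<d}u,\,Q_{\ge d}w).
\]
This is enough for the first estimate. If $w\in U^1$, we bound the last term instead by
\[
\nu^{-1/4}\|u\|_{L^\infty_tL^2_x}\|Q_{\ge d}w\|_{L^{4/3}_tL^\infty_x}\lesssim\nu^{-1/4}\lambda_2^{1/4}\sim\Gamma^{-1/4}.
\]

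\medskip
\noindent{\bf Step 2.} The parts $\theta<1$. Let $u$ be an $\alpha$-atom. Put $R=\delta_\theta/\delta$ and $I_{\theta,\delta}=\|\Pi_\delta P_\nu(u\wedge w)_\theta\|_2$. By \eqref{A},
\begin{equation}\label{n2}
I_{\theta,\delta}\lesssim(\ell\theta)^{1/2}\Gamma^\ez[\theta,\alpha]^c .
\end{equation}
For $R\gg1$ we claim that also
\begin{equation}\label{n3}
I_{\theta,\delta}\lesssim(\ell\theta)^{1/2}R^{-1/2+\ez}G^{1/2}.
\end{equation}

Let $d=c_0\delta_\theta$. By \eqref{res}, only the pairs $(h,z)=(Q_{\ge d}u,w)$ and $(h,z)=(Q_{\ge d}w,Q_{<d}u)$ contribute. Denote their frequencies by $\lambda_h,\lambda_z$. Pairing with a $\delta$-test function $M$ of frequency $\nu$ gives an integral $\iint h\cdot\T(M,z)$, where $\T$ is a bilinear multiplier with symbol $O(\theta)$.

The three spatial frequencies sum to zero, so $|\xi_M\wedge\xi_z|=|\xi_h\wedge\xi_z|\sim\lambda_h\lambda_z\theta$. Hence the velocities of $M$ and $z$ are separated by $\gtrsim\theta\lambda_h/\nu$. Lemma \ref{bil} $i)$, and the dual form of Lemma \ref{bil} $iv)$, give
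\[
\|\T(M,z)\|_2\lesssim\theta(\ell\theta\lambda_z)^{1/2}R^{-1/2}\|z\|_{U^2},\qquad
\|\T(M,z)\|_2\lesssim\theta(\ell\theta\lambda_z)^{1/2}\|z\|_{L^\infty_tL^2_x}.
\]
By (U2), the first bound holds for $z\in V^2$ with an extra factor $R^\ez$. Since $\|h\|_2\lesssim\delta_\theta^{-1/2}$, we obtain
\[
\Big|\iint h\cdot\T(M,z)\Big|\lesssim(\ell\theta)^{1/2}R^{-1/2+\ez}(\nu/\lambda_h)^{1/2}.
\]
This proves \eqref{n3}, except for $h=Q_{\ge d}w$ with $w\in U^1$. In that case $\ell\sim\lambda_2$ and $d\sim\ell\theta^2$. We use $\|h\|_{L^1_tL^2_x}\lesssim d^{-1}$, $\|M\|_{L^\infty_tL^2_x}\lesssim\delta^{1/2}$ and Lemma \ref{bil} $iv)$ to get the bound $\theta^{3/2}\ell\,\delta^{1/2}d^{-1}\sim(\ell\theta)^{1/2}R^{-1/2}$.

Now $(\nu\delta)^{-1/4}(\ell\theta)^{1/2}\lesssim R^{1/4}\Gamma^{-1/4}$. Use \eqref{n2} when $R\lesssim1$. When $R\gg1$, use the geometric mean of \eqref{n2} and \eqref{n3} with weights $\frac12-4\ez$ and $\frac12+4\ez$. As $G\lesssim\Gamma$, this gives
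\[
(\nu\delta)^{-1/4}I_{\theta,\delta}\lesssim\Gamma^{-1/4+3\ez}G^{1/4}\min(R,R^{-1})^\ez[\theta,\alpha]^{c/4}.
\]
Sum over $\theta$ and apply (S) to obtain \eqref{n1}.
\end{proof}

When the low frequency factor is an input of the nonlinearity, we need the gain $(\lambda_2/\lambda_1)^{1/4}$ with no loss. For this we use its equation. We say that a forcing term $F$ has \emph{size at most} $b$ if $\|F\|_2\le b$ and there is a function $g(t)\ge0$, with $\|g\|_{L^2(\R)}\le b$, such that
\begin{equation}\label{size}
e(\omega)\cdot F=g(t)\,r^\omega,\qquad\|r^\omega\|_{L^2(\Sigma_{\omega,a})}\le1\quad\text{for all }\omega,a .
\end{equation}
A function $u$ of frequency $\mu$ is a \emph{molecule} if, for some $K\ge1$,
\[
\|u\|_{U^2}\le K^{-1}\qquad\text{and}\qquad Lu\ \text{has size at most }K\mu^{1/2}.
\]
Let $Z_\mu$ be the atomic Banach space generated by the molecules. Then $\|u\|_{U^2}\le\|u\|_{Z_\mu}$, and
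\begin{equation}\label{Z}
\|u\|_{Z_\mu}\le b_1+\sqrt{b_1b_2}\quad\text{if }\|u\|_{U^2}\le b_1\text{ and }Lu\text{ has size at most }b_2\mu^{1/2}.
\end{equation}
To see this, take $K=\max(1,\sqrt{b_2/b_1})$.

\begin{prop}\label{null2}
If $u,\phi$ have frequencies $\mu\le\lambda$, then $\|u\wedge\phi\|_{\X'}\lesssim(\mu/\lambda)^{1/4}\|u\|_{Z_\mu}\|\phi\|_{U^2}$.
\end{prop}

\begin{proof}
By Proposition \ref{null1} we may assume $\mu\ll\lambda$. Let $u$ be a molecule with constant $K$, let $F=Lu$, and let $\phi$ be a $U^2$ atom. By complex conjugation we may assume that $\rho>0$ in the expansion of $\phi$.

The pair $Q_{<c_0\lambda}u$, $Q_{<c_0\lambda}\phi$ does not contribute to the region $\tau>0$. By \eqref{sob}, \eqref{cube}, \eqref{mod} and Lemma \ref{lin} $ii)$, the other terms are $O(\lambda^{-1/4}\lambda^{-1/2}\mu^{1/2}\lambda^{1/4})$ in $\X'$, which is acceptable. So we consider only $\tau<0$, and let $\Pi_\delta^-$ be the corresponding part of $\Pi_\delta$.

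Write $u\wedge\phi=\sum_{\eta\lesssim\mu}D_\eta(u,\phi)$, where $D_\eta$ carries the cutoff $\eta\le|\xi_1\wedge\omega_2|<2\eta$. Put $d=\eta^2/\mu$ and $R=d/\delta$. We claim that
\begin{equation}\label{claim}
\|\Pi^-_\delta D_\eta(u,\phi)\|_2\lesssim\eta^{1/2}\,b_\eta\,\min(K^{-1},KR^{-1/2}),\qquad\sum_\eta b_\eta^2\lesssim1,
\end{equation}
with $b_\eta$ independent of $\delta$. This suffices by Young's inequality, since $(\lambda\delta)^{-1/4}\eta^{1/2}=(\mu/\lambda)^{1/4}R^{1/4}$ and $\sum_RR^{1/4}\min(K^{-1},KR^{-1/2})\lesssim1$.

\medskip
\noindent{\bf Step 1.} Angular localization. Tile the circle by arcs of length $\sim c_0\eta/\mu$. Restrict $\phi$ to velocities in an arc $\kappa'$, and restrict $u,F$ to velocities in $\kappa\cup(-\kappa)$. Only pairs with $|\omega\wedge\omega'|\sim\eta/\mu$ on $\kappa\times\kappa'$ contribute. Each $\kappa'$ has $O(1)$ partners $\kappa$. The outputs for different $\kappa'$ have boundedly overlapping spatial Fourier supports.

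A given pair of directions occurs for only $O(1)$ triples $(\eta,\kappa,\kappa')$. Checking on atoms, we find
\[
\sum_\eta\sum_{\kappa,\kappa'}\Big(K^2\|u_{\pm\kappa}\|_{U^2}^2+K^{-2}\mu^{-1}\|F_{\pm\kappa}\|_2^2\Big)\|\phi_{\kappa'}\|_{U^2}^2\lesssim1 .
\]
Thus any bound at fixed $\eta$ in terms of $\|u\|_{U^2}\|\phi\|_{U^2}$, or of $\|F\|_2\|\phi\|_{U^2}$, improves by a square summable factor $b_\eta$. In particular Lemma \ref{bil} $iii)$ gives $\|D_\eta(u,\phi)\|_2\lesssim\eta^{1/2}K^{-1}b_\eta$. This proves \eqref{claim} for $R\le1$. It remains to obtain the bound $\eta^{1/2}KR^{-1/2}b_\eta$ for $R>1$.

\medskip
\noindent{\bf Step 2.} The normal form. Let $N=|\xi|+A(\xi)$. From \eqref{cliff} and $NA(\xi)=|\xi|N$ we get
\[
A(\xi_1)N+NA(\xi_2)=|\xi|N+2(\xi_1\wedge\xi_2)J .
\]
Let $\tilde D_\eta(u,\phi)$ be the bilinear operator with the same cutoff as $D_\eta$, in which $\hat u(\xi_1)\wedge\hat\phi(\xi_2)$ is replaced by $\hat u(\xi_1)\cdot N\hat\phi(\xi_2)/(2\,\xi_1\wedge\xi_2)$. With $\phi_<=Q_{<d}\phi$, differentiation in $t$ gives
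\begin{equation}\label{nf}
D_\eta(u,\phi)=D_\eta(u,Q_{\ge d}\phi)+i(\partial_t+i|\nabla|)\tilde D_\eta(u,\phi_<)-i\tilde D_\eta(u,L\phi_<)-i\tilde D_\eta(F,\phi_<).
\end{equation}
For $\omega=\omega_2$ we have $Ne(\omega)=(|\xi|+\xi\cdot\omega)e(\omega)+(\xi\wedge\omega)Je(\omega)$ and $\xi_1\wedge\xi_2=\rho_2\,\xi\wedge\omega$. So $\tilde D_\eta(u,\cdot)$ multiplies the plane wave of velocity $\omega$ by
\begin{equation}\label{symb}
\frac{|\xi|+\xi\cdot\omega}{2\rho_2\,\xi\wedge\omega}\;e(\omega)\cdot\hat u(\xi_1)+\frac1{2\rho_2}\,Je(\omega)\cdot\hat u(\xi_1).
\end{equation}
The two coefficients are $O(1/\eta)$ and $O(1/\lambda)$. Since $|\omega_1-\omega_2|\gtrsim\eta/\mu$, the symbol of $\tilde D_\eta$ is $O(d^{-1}|\omega_1-\omega_2|)$.

\medskip
\noindent{\bf Step 3.} The first three terms of \eqref{nf}. On the range of $\Pi_\delta^-$, the operator $\partial_t+i|\nabla|$ has norm $O(\delta)$. By Lemma \ref{bil} $iii)$, the second term is therefore $O(\eta^{1/2}R^{-1}\|u\|_{U^2}\|\phi\|_{U^2})$.

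By \eqref{mod}, the first and third terms have the form $\T_k(u,h)$, with $|k|\lesssim|\omega_1-\omega_2|$ and $\|h\|_2\lesssim d^{-1/2}\|\phi\|_{U^2}$. Pair them with a $\delta$-test function $M$. As $\tau<0$, the velocity of $M$ is $\omega_M=\xi/|\xi|$, and
\begin{equation}\label{geo}
|\omega_M-\omega_2|\sim\eta/\lambda,\qquad|\xi_1\wedge\omega_M|\sim\eta,\qquad|\omega_1-\omega_2|\lesssim|\omega_1-\omega_M| .
\end{equation}
Apply Lemma \ref{bil} $iii)$ to the pair $(u,M)$. This bounds both terms by
\[
\eta^{1/2}\delta^{1/2}\|u\|_{U^2}\|h\|_2\lesssim\eta^{1/2}R^{-1/2}\|u\|_{U^2}\|\phi\|_{U^2}.
\]
Step 1 supplies the factor $b_\eta$ in all three cases.

\medskip
\noindent{\bf Step 4.} The forcing term. Split $\tilde D_\eta(F,\phi_<)$ according to \eqref{symb}. Pair the second part with $M$, and apply Lemma \ref{bil} $i)$ to $(M,\phi_<)$. By \eqref{geo} the separation is $\eta/\lambda$, and the output frequency is $\mu$. We get
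\[
\lambda^{-1}\|F\|_2\,\delta^{1/2}(\mu\lambda/\eta)^{1/2}\|\phi\|_{U^2}=\eta^{1/2}R^{-1/2}\lambda^{-1/2}\|F\|_2\|\phi\|_{U^2}.
\]
This is acceptable by Step 1, since $\|F\|_2\le K\mu^{1/2}$.

Call the first part $\mathcal G_\eta$. For the atom $\phi=\sum1_IS(t)f_I$, let
\[
\Phi(\omega,a)^2=\sum_I\big|(|\nabla|^{-1}f_I)_\omega(a)\big|^2,\qquad\text{so that}\qquad\iint\Phi^2\,da\,d\omega\lesssim\lambda^{-1}.
\]
The plane wave profiles of $|\nabla|^{-1}\phi_<$ are $O(\Phi)$, uniformly in $t$ and $d$. Let $\Delta_\eta$ restrict the absolute value of the $y$-frequency to $[\eta,2\eta)$. For fixed $\omega$, the factor $(|\xi|+\xi\cdot\omega)/(\xi\wedge\omega)$ is a multiplier of size $\lambda/\eta$ acting on the output. So \eqref{orth} and \eqref{size} give
\[
\|\mathcal G_\eta(t)\|^2\lesssim\frac\lambda\eta\,g(t)^2\iint\Phi(\omega,a)^2\,\|\Delta_\eta r^\omega(t,a,\cdot)\|_{L^2_y}^2\,da\,d\omega .
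\]
By Cauchy--Schwarz in $t$, we obtain $\|\mathcal G_\eta\|_{L^1_tL^2_x}\lesssim\eta^{-1/2}K\mu^{1/2}b'_\eta$, where
\[
(b'_\eta)^2=\lambda\iint\Phi^2\,\|\Delta_\eta r^\omega\|^2_{L^2(\Sigma_{\omega,a})}\,da\,d\omega .
\]
Plancherel's theorem in $y$ gives $\sum(b'_\eta)^2\lesssim1$. By \eqref{sob}, $\|\Pi_\delta\mathcal G_\eta\|_2\lesssim\eta^{1/2}KR^{-1/2}b_\eta'$. This completes the proof of \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Write $\lambda_-=\min(\lambda,1)$ and $\lambda_+=\max(\lambda,1)$. For $u$ of frequency $\lambda$ and $s\ge3/4$, set
\[
\|u\|_{\lambda,s}=\lambda_-^{1/16}\big(\lambda_+^s\|u\|_{U^2}+\lambda_+^{1/2}\|u\|_{Z_\lambda}\big).
\]
These norms are applied to each spinor of a list. All constants below are independent of $T$.

\begin{prop}\label{tri}
Let $u_1,u_2,u_3$ have frequencies $\lambda_1\le\lambda_2\le\lambda_3$. Let $\lambda\lesssim\lambda_3$ and $v=\I\big(1_{[-T,T]}P_\lambda\N(u_1,u_2,u_3)\big)$. Then
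\begin{align}
\|v\|_{\lambda,s}&\lesssim(\lambda/\lambda_3)^{1/32}\,\|u_1\|_{\lambda_1,3/4}\|u_2\|_{\lambda_2,3/4}\|u_3\|_{\lambda_3,s},\label{t1}\\
\|v\|_{L^\infty_tL^2_x}&\lesssim\lambda^{1/8}\,\|u_1\|_{\lambda_1,3/4}\|u_2\|_{\lambda_2,3/4}\|u_3\|_{\lambda_3,3/4}.\label{t2}
\end{align}
\end{prop}

\begin{proof}
Normalize $\|u_1\|_{\lambda_1,3/4}=\|u_2\|_{\lambda_2,3/4}=\|u_3\|_{U^2}=1$. For $j=1,2$ we then have
\begin{equation}\label{low}
\lambda_j^{1/4}\|u_j\|_{Z_{\lambda_j}}+\lambda_j^{3/4}\|u_j\|_{U^2}\lesssim(\lambda_j)_-^{3/16}.
\end{equation}

\noindent{\bf Step 1.} The $U^2$ norm. By (U3), we pair $\N(u_1,u_2,u_3)$ with a function $w$ of frequency $\lambda$, supported in $[-T,T]$, with $\|w\|_{V^2}\lesssim1$. Lemma \ref{alg} with $k=3$ leaves three types of terms:
\[
(u_3\wedge u_1)\,u_2w,\qquad(u_3\wedge u_2)\,u_1w,\qquad(u_3\wedge w)\,u_1u_2 .
\]
In each, the product of the two inputs paired together is in $L^4_tL^2_x$, and the product containing $w$ is in $L^{4/3}_tL^2_x$. We put the wedge product in $\X'$ and the other product in $\X$.

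By Propositions \ref{null2} and \ref{prod} and by \eqref{low}, the first two types are $O((\lambda/\lambda_3)^{1/4}(\lambda_1)_-^{3/16})$. By Propositions \ref{null1} and \ref{prod}, the third is $O((\lambda_3/\lambda)^{1/32}(\lambda_1)_-^{3/16})$. Thus
\begin{equation}\label{U}
\|v\|_{U^2}\lesssim b_1:=(\lambda_3/\lambda)^{1/32}(\lambda_1)_-^{3/16}.
\end{equation}
If $\|w\|_{U^1}\lesssim1$, all three types are $O((\lambda/\lambda_3)^{1/8}(\lambda_1)_-^{3/16})$. This proves \eqref{t2}, because $\|u_3\|_{\lambda_3,3/4}\ge(\lambda_3)_-^{1/16}$ and $\lambda_1\le\lambda_3$.

\medskip
\noindent{\bf Step 2.} The size of $Lv$. By Lemma \ref{alg} with $k=4$, each component of $e(\omega)\cdot\N(u_1,u_2,u_3)$ is a sum of terms $(u_j\wedge e(\omega))\,u_lu_m$ with $l<m$. By \eqref{ptw},
\[
|e(\omega)\cdot Lv|\lesssim g(t)\sum_j\frac{(\chi_\lambda*|u_j\wedge e(\omega)|^2)^{1/2}}{\|u_j\|_{U^2}},
\]
where
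\[
g(t)=\sum_{\substack{\{j,l,m\}=\{1,2,3\}\\ l<m}}\|u_j\|_{U^2}\|u_l(t)\|_{L^\infty}\|u_m(t)\|_{\infty,\lambda}.
\]
The same bound holds for $|Lv|$, with $u_j$ in place of $u_j\wedge e(\omega)$. Lemma \ref{lin} $i)$ bounds the sum over $j$ in $L^2(\Sigma_{\omega,a})$. Lemma \ref{lin} $ii)$ gives
\[
\|g\|_{L^2}\lesssim\lambda^{1/2}\lambda_3^{1/4}\lambda_2^{3/4}\|u_1\|_{U^2}\|u_2\|_{U^2}.
\]
So $Lv$ has size $O(b_2\lambda^{1/2})$, with $b_2=\lambda_3^{1/4}(\lambda_1)_-^{-1/16}$. By \eqref{Z} and \eqref{U},
\[
\|v\|_{Z_\lambda}\lesssim(\lambda_3/\lambda)^{1/32}(\lambda_3)_+^{1/8}.
\]
For $\sigma\ge1/2$, the ratio of the weights $\lambda_-^{1/16}\lambda_+^\sigma$ at $\lambda$ and at $\lambda_3$ is $O((\lambda/\lambda_3)^{1/16})$. Since $\frac12+\frac18\le s$, we obtain \eqref{t1}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}.} Let $E$ be the Banach space of functions $\psi=\sum P_\lambda\psi$ with
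\[
\|\psi\|_E=\sum_\lambda\|P_\lambda\psi\|_{\lambda,3/4}<\infty .
\]
By Lemma \ref{lin} and Bernstein's inequality, the series for $\psi$ converges in $L^4_tL^\infty_x\cap L^\infty_tL^6_x$. Put $E_X=E$ if $X=B$. If $X=H^s$, let the norm of $E_X$ be $\|\psi\|_E+(\sum\|P_\lambda\psi\|_{\lambda,s}^2)^{1/2}$.

A free wave of one frequency and unit norm is a molecule. Hence $\|S(t)\psi_0\|_{E_X}\lesssim\|\psi_0\|_X$. Summing \eqref{t1} and \eqref{t2} over all frequencies, we see that $v=\I(1_{[-T,T]}\N(\psi_1,\psi_2,\psi_3))$ satisfies
\begin{equation}\label{fin}
\|v\|_{E_X}+\|v\|_{L^\infty_tX}\lesssim\sum_{j=1}^3\|\psi_j\|_{E_X}\prod_{k\ne j}\|\psi_k\|_E .
\end{equation}
Here \eqref{t2} controls the frequencies $\lambda\le1$ in the norm of $L^\infty_tX$.

If $\ez_0$ is small, the map $\psi\mapsto S(t)\psi_0+\I(1_{[-T,T]}\N(\psi,\psi,\psi))$ is therefore a contraction on the ball of radius $C\|\psi_0\|_B$ in $E$. By \eqref{fin} the iterates stay bounded by $C\|\psi_0\|_X$ in $E_X$, and so does the fixed point. The fixed point solves \eqref{real} on $[-T,T]$ and obeys \eqref{main}. Each $P_\lambda\psi$ is continuous in $L^2_x$, so $\psi$ is continuous in $X$ by dominated convergence.

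Solutions in $C_tL^2_x\cap L^2_{t,\mathrm{loc}}L^\infty_x$ are unique, by the $L^2$ energy estimate and Gronwall's inequality. The solutions for different $T$ therefore agree, and they define a global solution. By \eqref{fin}, its expansion into multilinear terms in $\psi_0$ converges near $0\in X$, uniformly in $T$. This gives the analyticity. \qed

\section{Scattering for the Dirac field}

\noindent\emph{Proof of Theorem \ref{thm2}.} The bounds above are uniform in $T$, and $U^2\subset V^2$. So for each $\lambda$ the function $S(-t)P_\lambda\psi(t)$ has finite $2$-variation on $\R$. It therefore has limits in $L^2_x$ as $t\to\pm\infty$.

Let $a_\lambda=\sup_t\|P_\lambda(S(-t)\psi(t)-\psi_0)\|$. By \eqref{t2}, $a_\lambda\lesssim\lambda^{1/8}$ for $\lambda\le1$. By \eqref{fin} and monotone convergence in $T$, we have $\sum_{\lambda>1}\lambda^{3/4}a_\lambda<\infty$. If $X=H^s$, we also have $\sum_{\lambda>1}\lambda^{2s}a_\lambda^2<\infty$. Dominated convergence shows that $S(-t)\psi(t)$ converges in $X$. \qed

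\medskip
\noindent\emph{Proof of Corollary \ref{cor}.} Consider a trilinear form on $\R^{1+2}$ that vanishes on the null diagonal. Its symmetric part is divisible by the Minkowski form. The remainder is a sum of forms antisymmetric in two slots. Hence $\mathcal C$ is a sum of terms $Q(\partial u^j,\partial u^k)\,\partial_\mu u^l$, where $Q$ is the Minkowski product or an antisymmetric form.

To a covector $(p_0,p)$ associate the matrix $\Psi=p_0-A(p)$. By \eqref{cliff},
\[
J^{-1}\Psi^TJ\Psi'=(p_0p_0'-p\cdot p')+A(p_0'p-p_0p')-(p\wedge p')J .
\]
The entries of $\Psi^TJ\Psi'$ are wedge products of columns of $\Psi$ and $\Psi'$. So each $Q$ is a combination of such wedge products. It follows that $\mathcal C$ extends to a cubic form $\tilde{\mathcal C}$ on lists of real $2\times2$ matrices which vanishes when all columns are parallel.

The system $L\Psi^j=\tilde{\mathcal C}^j(\Psi)I$ thus satisfies the null condition. Solve it by Theorem \ref{thm1}, with data $u_1-A(\nabla u_0)$, and write $\Psi=p_0-A(p)+p_3J$. The function $(\partial_t^2-\Delta)\Psi=(\partial_t-A^a\partial_a)\tilde{\mathcal C}I$ has no $J$ component. Hence $p_3$ is a free wave, with data $p_3=0$ and $\partial_tp_3=\operatorname{curl}\nabla u_0=0$. So $p_3\equiv0$, and the system reads
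\[
\partial_tp=\nabla p_0,\qquad\partial_tp_0-\operatorname{div}p=\mathcal C(p_0,p).
\]
The function $u=u_0+\int_0^tp_0\,dt'$ is the required solution. \qed

\appendix
\section{Proof of Theorem \ref{thm3}}

Fix $\omega$ and use the coordinates $a=\omega\cdot x$, $y=\omega\wedge x$. Let $\varphi$ be a nonzero real Schwartz function on $\R^2$, with $\hat\varphi$ compactly supported where the first variable is nonzero. Let $z$ be a list of multiples of $e(\omega)$. For $\theta\ll1$ put
\[
f=\lambda\theta^{1/2}\varphi(\lambda a,\lambda\theta y)\,z .
\]
Then $\|f\|\sim1$ and $\|\hat f\|_{L^1}\sim\lambda\theta^{1/2}$. On the support of $\hat f$, the component with velocity near $-\omega$ is $O(\theta)$, and $\big||\xi|-|\xi\cdot\omega|\big|\lesssim\lambda\theta^2$. Hence
\begin{equation}\label{knapp}
\|S(t)f-f(\cdot-t\omega)\|\lesssim\theta+|t|\lambda\theta^2 .
\end{equation}

$i)$ Since \eqref{nc} fails, we can choose $\omega$ and two such lists $z,z'$ with $\N(z,z,z)\cdot z'=1$. Take $\lambda=1$ and $\theta=\ez^4$, and let $f,f'$ correspond to $z,z'$. Set $\psi_0=\ez f$, so that $\|\psi_0\|_{H^s}\sim\ez$. Let $T=\sigma\ez^{-2}\theta^{-1}$, with $\sigma>0$ small.

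Since $T\|\hat\psi_0\|_{L^1}^2\sim\sigma$, Picard iteration in $\mathcal FL^1\cap L^2$ gives a solution on $[0,T]$, and
\[
\psi(T)-S(T)\psi_0=\ez^3\,\I\big(\N(Sf,Sf,Sf)\big)(T)+O_{L^2}(\sigma^2\ez).
\]
Pair this with $S(T)f'$ and use \eqref{knapp}, noting that $T\theta^2\to0$ as $\ez\to0$. The result is
\[
\sigma\ez\Big(\int\varphi^4+o(1)\Big)+O(\sigma^2\ez).
\]
Fixing $\sigma$ small proves $i)$.

\medskip
$ii)$ If $e\cdot He=0$ for all $e\in\R^2$, then $H$ is antisymmetric, that is, $H\in\C J=\C\gamma^0$. So we can choose $\omega$ such that $z=e(\omega)$ satisfies $z\cdot Hz\ne0$. Here $\N(\psi,\psi,\psi)=\pm(\psi^*H\psi)J\psi$. The component of $3\N(z,z,Jz)$ along $z$ is therefore $\mp z\cdot Hz$. Hence, in the real form \eqref{real}, we have $\N(z,z,Jz)\cdot z'\ne0$ for $z'=z$ or for $z'=iz$.

Take $\theta=\lambda^{-1/2}$ with $\lambda$ large. Let $f$ be built from $(\varphi,z)$. Let $f'$ be built from $(\varphi',z')$, where $\varphi'$ is of the same type as $\varphi$ and $\int\varphi^2\varphi'\ne0$. Fix a Schwartz function $g$ with $g(0)=Jz$. Then $S(t)g=Jz+O(|t|+|x|)$. For fixed small $\sigma\in(0,T]$, \eqref{knapp} gives
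\[
\int_0^\sigma\!\!\int\N(Sf,Sf,Sg)\cdot Sf'\,dx\,dt=\sigma\lambda^{3/4}\big(c_1+O(\sigma+\lambda^{-1/2})\big),\qquad c_1\ne0 .
\]
If the flow were $C^3$, its third differential at the origin would be the bounded trilinear map $6\,\I\N(S\cdot,S\cdot,S\cdot)$. The left side would then be $O(\|f\|_{H^s}^2\|g\|_{H^s}\|f'\|_{H^{-s}})=O(\lambda^s)$. This is impossible for $s<3/4$. \qed

\end{document}
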